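\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\im}{im}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\C}{\mathrm C}
\newcommand{\N}{\mathrm N}

\title[The amalgams related to $A_{16}$, $M_{24}$ and $He$]{A short proof of the characterisation of the weakly locally projective amalgams related to $A_{16}$, $M_{24}$ and $He$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B25, 05C25, 20D08}

\begin{document}

\begin{abstract}
Giudici, Ivanov, Morgan and Praeger determined the weakly locally projective amalgams of type $(3,2;2,2)$ that have the distance factors of the rank $3$ tilde geometries of $M_{24}$ and $He$. There are two of them. We give a short, self-contained proof of their theorem. A single commutator relation determines the stabiliser of a vertex of valency three. Gasch\"utz's theorem then identifies the other vertex stabiliser, and the two amalgams correspond to the two conjugacy classes of complements to a subgroup of order $16$ in the edge stabiliser. No cohomology group or automorphism group has to be calculated.
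\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of automorphisms of a connected graph $\Delta$. For a vertex $v$, write $\Delta(v)$ for its set of neighbours, $G(v)$ for its stabiliser, and $G_i(v)$ for the subgroup fixing every vertex within distance $i$ of $v$. The successive quotients of the series $G(v)\geqslant G_1(v)\geqslant G_2(v)\geqslant\cdots$ are the \emph{distance factors} at $v$. The action is \emph{weakly locally projective} if each $G(v)$ induces on $\Delta(v)$ a group between some $L_n(q)$ and $\mathrm P\Gamma\mathrm L_n(q)$, acting on projective points. It is \emph{locally projective} if it is also vertex-transitive. We are concerned with \emph{type} $(3,2;2,2)$. This means that $\Delta$ is bipartite, and that the local action is $L_3(2)$ of degree $7$ on one side and $L_2(2)\cong S_3$ of degree $3$ on the other.

An edge $\{x,w\}$ gives the amalgam $\{G(x),G(w)\}$. An amalgam $\{A,U\}$ is \emph{faithful} if no nontrivial subgroup of $A\cap U$ is normal in both $A$ and $U$. An \emph{isomorphism} from $\{A,U\}$ to $\{A',U'\}$ is a pair of isomorphisms $A\to A'$ and $U\to U'$ that agree on $A\cap U$ and map it onto $A'\cap U'$.

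For cubic graphs the amalgams were found by Djokovi\'c and Miller \cite{DM} and by Goldschmidt \cite{Gold}. In the vertex-transitive case Trofimov \cite{Trof} bounded the vertex stabilisers, and Ivanov and Shpectorov \cite{IS04} used his work to classify a large class of amalgams over $\mathrm{GF}(2)$. See \cite{Iv23} for more recent work on the classification programme.

The rank $3$ tilde geometries of $M_{24}$ and $He$ give actions of type $(3,2;2,2)$ in which a vertex $x$ of valency $7$ satisfies
\begin{equation}\label{factors}
\begin{gathered}
G(x)/G_1(x)\cong L_3(2),\qquad G_1(x)/G_2(x)\cong G_2(x)/G_3(x)\cong C_2^3,\\
G_3(x)=G_4(x)\cong C_2,\qquad G_5(x)=1.
\end{gathered}
\end{equation}
The purpose of this paper is to give a simpler proof of the following result of Giudici, Ivanov, Morgan and Praeger \cite[Theorem 1.1]{GIMP}.

\begin{theorem}\label{thm:main}
Suppose that a group $G$ of automorphisms of a connected graph $\Delta$ is weakly locally projective of type $(3,2;2,2)$. Let $\{x,w\}$ be an edge with $|\Delta(x)|=7$, and assume \eqref{factors}. Then:
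\begin{itemize}
\item[(1)] $G(x)$ is isomorphic to the centraliser $2^{1+6}_+\rtimes L_3(2)$ of a $2A$-involution (a transvection) in $L_5(2)$;
\item[(2)] $G(w)=N\rtimes K$, where $N\cong C_2^4$ and $K\cong C_2^4\rtimes(S_3\times S_3)$ is the stabiliser in $\GL(N)$ of a $2$-dimensional subspace;
\item[(3)] $G(x)\cap G(w)\cong 2^{1+6}_+\rtimes S_4$;
\item[(4)] the amalgam $\{G(x),G(w)\}$ is isomorphic to one of two non-isomorphic faithful amalgams, and both of these occur.
\end{itemize}
\end{theorem}

We also show that these two are the only faithful amalgams formed by groups as in (1)--(3), whether or not \eqref{factors} is assumed (Proposition~\ref{prop:type}).

The proof in \cite{GIMP}, which is the only earlier one that we know, builds $G(x)$ from the extraspecial group $G_1(x)$. It excludes an indecomposable $6$-dimensional module for $L_3(2)$ and uses $1$-cohomology to analyse the complements to $G_1(x)$. It then finds the automorphism groups of $G(x)$, $G(w)$ and their intersection, and counts double cosets. We avoid all of these steps by working with $E=G_2(x)\cong C_2^4$ instead. The three conjugates of $E$ in $G(w)$ generate $\mathrm O_2(G(w))$, and symmetry forces their commutators. This makes $G(w)$ explicit, and shows that the edge stabiliser splits over $E$. Hence $G(x)$ splits over $E$, which is (1). The amalgam is then determined by a class of complements to $E$ in the edge stabiliser. There are two classes, and we tell the resulting amalgams apart by asking whether a certain involution is a square in $G(x)$.

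Several ingredients come from \cite{GIMP}, although we prove everything that we use. Section~\ref{sec:kernels} is a shortened form of \cite[Lemmas 3.3--3.5]{GIMP}. The subgroup $N$ and the use of a Sylow $3$-normaliser appear in \cite[Section 3]{GIMP}, where Gasch\"utz's theorem is applied to $G(w)$. Our two complements differ by the automorphism called $\alpha$ in \cite[Section 4]{GIMP}. A twist that permutes classes of complements also underlies Ivanov's construction of $M_{24}$ from a different amalgam \cite{Iv18}, and groups similar to the $2$-group in Construction~\ref{con:U} are studied in \cite{IS05,RS}. We do not reprove the further results of \cite{GIMP} on unfaithful amalgams and finite completions, which are not part of Theorem~\ref{thm:main}.

Apart from elementary group theory, we use the tree of an amalgamated product \cite[Chapter I, \S4]{Serre} and the following theorem \cite{Gasch}; see also \cite[I.17.4]{Hupp}.

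\begin{theorem}[Gasch\"utz]\label{thm:gasch}
Let $E$ be an abelian normal subgroup of a finite group $A$, and let $E\leqslant B\leqslant A$ with $|A:B|$ coprime to $|E|$. If $E$ has a complement in $B$, then it has a complement in $A$.
\end{theorem}

\section{Distance kernels and three involutions}\label{sec:kernels}

Groups act on the right, $V^\#$ denotes the set of non-identity elements of $V$, and elementary abelian $2$-groups are regarded as vector spaces. In $\GL_4(2)$, the stabilisers of a nonzero vector, of a $2$-space, and of an incident pair of these have orders $1344$, $576$ and $192$ respectively.

Assume the hypotheses of Theorem~\ref{thm:main}, and put
$$A=G(x),\qquad U=G(w),\qquad B=A\cap U.$$
Since $A$ and $U$ are transitive on $\Delta(x)$ and $\Delta(w)$, we have $G_1(x)=\core_A(B)$ and $G_1(w)=\core_U(B)$, and
\begin{equation}\label{cores}
G_{i+1}(x)=\core_A(G_i(w)),\qquad G_{i+1}(w)=\core_U(G_i(x))\qquad(i\geqslant1).
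\end{equation}
A subgroup of $B$ that is normal in $A$ and in $U$ therefore lies in every $G_i(x)$. So $\{A,U\}$ is faithful. The next lemma contains all that we need from the graph.

\begin{lemma}\label{lem:local}
There are subgroups $Z=\{1,e_1,e_2,e_3\}\leqslant E\leqslant B$, with $Z\cong C_2^2$ and $E\cong C_2^4$, such that the following hold.
\begin{itemize}
\item[(C1)] $E$ is normal and self-centralising in $A$, and $A$ induces on $E$ the full stabiliser $P$ of $e_1$ in $\GL(E)$.
\item[(C2)] $Z$ is normal in $U$, the group $U$ is transitive on $Z^\#$, and $\N_A(Z)=B=\C_U(e_1)$.
\item[(C3)] $E$ is not normal in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\Delta(w)=\{x_1,x_2,x_3\}$ with $x_1=x$, and put
$$E=G_2(x),\qquad \la e_i\ra=G_4(x_i),\qquad Z=\la e_1,e_2,e_3\ra.$$
Then $Z\leqslant E$, and $U$ normalises $Z$. By faithfulness (C3) holds and $A$ does not normalise $Z$. As $|A:B|=7$, it follows that $\N_A(Z)=B$. Also $Z\neq\la e_1\ra$, since $e_1$ is central in $A$. The $2$-transitivity of $U$ on $\Delta(w)$ now shows that the $e_i$ are distinct. Hence $\C_U(e_1)=B$ and $\C_A(Z)=\C_U(Z)=G_1(w)$.

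The kernel of the action of $A$ on $\overline E=E/\la e_1\ra\cong C_2^3$ normalises $Z$, so it lies in $\core_A(B)=G_1(x)$. Since $|A:G_1(x)|=|\GL_3(2)|$, this kernel equals $G_1(x)$, and $A$ induces $\GL(\overline E)$.

As $G_1(x)\neq G_2(x)$, \eqref{cores} shows that $G_1(x)\not\leqslant G_1(w)$. So some element of $G_1(x)$ interchanges $e_2$ and $e_3$. These two involutions thus have the same image in $\overline E$, whence $e_3=e_1e_2$. This proves (C2).

Since $A$ is transitive on $\overline E^\#$, the $A$-conjugates of $Z$ cover $E$. Therefore $E$ is elementary abelian, and $\C_A(E)=\core_A(\C_A(Z))=G_2(x)=E$. Finally $|A:E|=8\cdot168=|P|$, and (C1) follows.
\end{proof}

\section{The structure of $G(x)$ and $G(w)$}\label{sec:structure}

We first construct a group, and then show that it is $U$. The notation anticipates this identification.

\begin{construction}\label{con:U}
Let $W$ be a $2$-dimensional space over $\mathrm{GF}(2)$, with its nonzero alternating form. Thus $(u,v)=1$ exactly when $u$ and $v$ are distinct and nonzero. Let $Z=\{1,e_1,e_2,e_3\}$ be a four-group. Let $F$ be generated by $Z$ and three copies $W_i=\{u_i\mid u\in W\}$ of $W$, subject to the relations that $Z$ is central and
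\begin{equation}\label{rel}
[u_i,v_j]=(e_ie_j)^{(u,v)}\qquad(u,v\in W,\ 1\leqslant i,j\leqslant3).
\end{equation}
Every element of $F$ has the form $za_1b_2c_3$ with $z\in Z$ and $a,b,c\in W$. This form is unique, so that $|F|=2^8$. Indeed, the relations hold in $Z\times W^3$ under the product
$$(z,f)(z',g)=\Bigl(zz'\prod_{i>j}(e_ie_j)^{(f(i),g(j))},\ f+g\Bigr),$$
which is a group law because the correction term is bilinear.

Let $S=\GL(W)$ centralise $Z$ and act naturally on each $W_i$. Let $T=\mathrm{Sym}\{1,2,3\}$ permute the subscripts of the $u_i$ and the $e_i$. These actions commute and preserve the relations. With $t=(2\,3)\in T$, put
$$U=F\rtimes(S\times T),\qquad B=\C_U(e_1)=F(S\times\la t\ra),\qquad E=Z\times W_1,\qquad X=\mathrm O_3(S).$$
\end{construction}

\begin{proposition}\label{prop:U}
Let $\{A,U\}$ be an amalgam with intersection $B$ that satisfies {\rm(C1)--(C3)}. Then $U$ can be identified with the group of Construction~\ref{con:U} in such a way that $B$, $E$ and the $e_i$ are as defined there.
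\end{proposition}

\begin{proof}
Since $|U:B|=3$, (C3) gives $\N_U(E)=B=\C_U(e_1)$. So $E$ has three conjugates $E_1=E$, $E_2$, $E_3$, which $U$ permutes as it permutes the $e_i$.

Put $M=\C_U(Z)=\C_A(Z)$ and $F=\mathrm O_2(M)$. Then $F$ contains each $E_i$. By (C1) and (C2) we have $U/M\cong S_3$, and $M/E$ is the pointwise stabiliser of $Z$ in $\GL(E)$. Hence
$$F/E\cong\Hom(E/Z,Z),\qquad M/F\cong\GL(E/Z),\qquad [E,F]\leqslant Z,\qquad |F|=2^8.$$
As $S_3$ has trivial centre and no outer automorphisms, $U/F\cong S_3\times S_3$, with $M/F$ as one factor.

Let $Y$ be a Sylow $3$-subgroup of $U$, and let $X=Y\cap M$. The group $X$ has no nontrivial fixed points on $E/Z$ or on $F/E$. Thus $\C_F(X)=Z$ and $\N_F(Y)=\C_F(Y)=1$. By the Frattini argument, $\N_U(Y)$ is a complement to $F$ in $U$. So $\N_U(Y)=S\times T$, where $S=\N_M(Y)\cong S_3$ and $T$ acts on the $e_i$ as $\mathrm{Sym}\{1,2,3\}$.

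Put $W_i=[E_i,X]$, so that $E_i=Z\times W_i$. The group $T$ permutes the $W_i$, and $S$ acts on $W=W_1$ as $\GL(W)$. The transposition $(2\,3)$ normalises $W$ and commutes with $S$, so it centralises $W$. For $u\in W$ we may therefore define $u_i\in W_i$ to be the image of $u$ under any element of $T$ that takes $1$ to $i$. Then $S\times T$ acts on the $u_i$ and the $e_i$ as in Construction~\ref{con:U}.

The commutator $[u_1,v_2]$ lies in $Z$, and as a function of $u$ and $v$ it is bilinear and $S$-invariant. As $S$ is $2$-transitive on $W^\#$, it takes a single value $c$ on the pairs of distinct nonzero vectors. For such a pair, $[u_1,u_2]=[u_1,v_2][u_1,(u+v)_2]=c^2=1$. Hence
$$[u_1,v_2]=c^{(u,v)}\qquad\text{for all }u,v\in W.$$
Here $c\neq1$, since $E_2\neq E=\C_A(E)$. The transposition $(1\,2)$ takes $[u_1,v_2]$ to $[u_2,v_1]=c^{(v,u)}$, so it fixes $c$. Therefore $c=e_3=e_1e_2$, and conjugating by $T$ gives \eqref{rel}.

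By \eqref{rel}, the images of $W_2$ and $W_3$ in $F/E$ are $\Hom(E/Z,\la e_3\ra)$ and $\Hom(E/Z,\la e_2\ra)$. These span $F/E$, so $Z$ and the $W_i$ generate $F$. As $|F|=2^8$, the proposition follows.
\end{proof}

From now on we use the notation of Construction~\ref{con:U}. For $f=za_1b_2c_3\in F$ write $f(1)=a$, $f(2)=b$, $f(3)=c$ and $\sigma(f)=a+b+c$. Then $\sigma\colon F\to W$ is a homomorphism, and \eqref{rel} gives
\begin{equation}\label{comm}
[f,g]=\prod_{i=1}^3 e_i^{\,(f(i),\sigma(g))+(\sigma(f),g(i))}\qquad(f,g\in F).
\end{equation}
Define
$$D=\ker\sigma,\qquad N=\{f\in F\mid f(1)=f(2)=f(3)\},\qquad R=[D,X].$$
The subgroups $D$ and $N$ are normal in $U$, of orders $2^6$ and $2^4$. Since $X$ has no nontrivial fixed points on $F/Z\cong W^3$, we have $\C_F(X)=Z$.

\begin{lemma}\label{lem:sub}
The following hold.
\begin{itemize}
\item[(1)] $\C_U(N)=N$ and $\C_U(E)=E$.
\item[(2)] $D$ and $N$ are elementary abelian, and $D=Z\times R$.
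\item[(3)] $K=R(S\times T)$ is a complement to $N$ in $U$, and $K\cap B=R(S\times\la t\ra)$ is a complement to $E$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) An element that centralises $N$ or $E$ centralises $Z$, so it lies in $FS$. As $S$ is faithful on $N/Z$ and on $E/Z$, it lies in $F$. For $g\in F$, \eqref{comm} and the relation $e_1e_2e_3=1$ give
$$[u_1u_2u_3,g]=e_1^{(u,g(1))}e_2^{(u,g(2))}e_3^{(u,g(3))},\qquad [u_1,g]=e_3^{(u,g(2))}e_2^{(u,g(3))}.$$
The first is trivial for all $u$ exactly when $g\in N$, and the second exactly when $g\in E$.

(2) The group $D$ is abelian by \eqref{comm}, and $N$ is abelian by (1). Modulo $Z$ they are generated by the elements $u_iu_j$ and $u_1u_2u_3$ respectively. These square to $1$, because $u_1$, $u_2$ and $u_3$ commute. Coprime action gives $D=\C_D(X)\times[D,X]=Z\times R$.

(3) The group $R$ has order $2^4$ and is normalised by $S\times T$. Since $N\cap D=E\cap D=Z$, it is a complement in $F$ both to $N$ and to $E$.
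\end{proof}

\begin{proposition}\label{prop:groups}
If $\{A,U\}$ satisfies {\rm(C1)--(C3)}, then $A$ splits over $E$, and $A$, $U$ and $B$ are as in parts {\rm(1)--(3)} of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:U} and Lemma~\ref{lem:sub}. The group $K$ has order $576$, acts faithfully on $N$ and stabilises $Z$. So it is the full stabiliser of $Z$ in $\GL(N)$, and part (2) holds.

Since $B$ splits over $E$ and $|A:B|=7$, Theorem~\ref{thm:gasch} shows that $A$ splits over $E$. Thus $A\cong E\rtimes P$ by (C1). The stabiliser of a hyperplane in $L_5(2)$ is $E\rtimes\GL(E)$, with $E^\#$ the set of transvections having that hyperplane as axis. The centraliser of a transvection stabilises its axis, so the centraliser of $e_1$ in $L_5(2)$ is $E\rtimes P$. This is the group $2^{1+6}_+\rtimes L_3(2)$ of block triangular matrices with diagonal blocks of sizes $1,3,1$, and part (1) holds.

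Having index $7$, the subgroup $B$ contains $\mathrm O_2(A)\cong2^{1+6}_+$ and meets a complement $L_3(2)$ in a subgroup $S_4$. This is part (3).
\end{proof}

\section{Counting the amalgams}\label{sec:count}

It remains to decide how $B$ can be embedded in $E\rtimes P$. Fix an involution $s\in S$.

\begin{construction}\label{con:A}
For $\varepsilon\in\{0,1\}$ put
$$H_\varepsilon=RX\la se_1^\varepsilon,\,t\ra.$$
Thus $H_0=K\cap B$. Since $e_1$ is central in $B$, the group $X\la se_1^\varepsilon,t\ra$ is a complement to $F$ in $B$ that normalises $R$. So $H_\varepsilon$ is a complement to $E$ in $B$. It has order $192$ and acts faithfully on $E$, stabilising $e_1$ and $Z$. This action therefore identifies $H_\varepsilon$ with $\N_P(Z)$, and it identifies $B=E\rtimes H_\varepsilon$ with a subgroup of $A_\varepsilon=E\rtimes P$. Let $\cA_\varepsilon=\{A_\varepsilon,U\}$ be the resulting amalgam. It visibly satisfies (C1)--(C3).
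\end{construction}

\begin{lemma}\label{lem:compl}
Every complement $H$ to $E$ in $B$ is conjugate in $B$ to $H_0$ or $H_1$.
\end{lemma}

\begin{proof}
By Sylow's theorem we may assume that $X\leqslant H$. The group $R_0=H\cap F$ is isomorphic to $F/E$, so it is abelian of order $16$. Suppose that $R_0\not\leqslant D$. As $X$ is irreducible on $F/D\cong W$, we get $F=R_0D$ and $|R_0\cap D|=4$. But $R_0\cap D$ centralises both $R_0$ and $D$, so it lies in $\C_U(E)=E$. This contradicts $H\cap E=1$. Hence $R_0\leqslant D$. Since $\C_{R_0}(X)=R_0\cap Z=1$, we have $R_0=[R_0,X]\leqslant R$, and so $R_0=R$.

The Frattini argument gives $H=R\,\N_H(X)$. Moreover $\N_B(X)=Z(S\times\la t\ra)$ and $H\cap Z=1$. So $\N_H(X)$ maps isomorphically onto $S\times\la t\ra$, and it contains commuting involutions $zs$ and $z't$ with $z,z'\in Z$. From $(z't)^2=1$ we get $z'\in\C_Z(t)=\la e_1\ra$. The element $e_2$ centralises $RX$ and $zs$, and it conjugates $e_1t$ to $t$. So we may assume that $z'=1$. Then $[zs,t]=1$ gives $z\in\la e_1\ra$, and $H$ is $H_0$ or $H_1$.
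\end{proof}

\begin{proposition}\label{prop:atmost}
An amalgam $\{A,U\}$ that satisfies {\rm(C1)--(C3)} is isomorphic to $\cA_0$ or $\cA_1$.
\end{proposition}

\begin{proof}
Identify $U$ as in Proposition~\ref{prop:U}. By Proposition~\ref{prop:groups} there is a complement $L$ to $E$ in $A$, and $L\cap B$ is a complement to $E$ in $B$. After conjugating $L$ by an element of $B$, we have $L\cap B=H_\varepsilon$ for some $\varepsilon$. The action on $E$ identifies $L$ with $P$. The resulting isomorphism $A=E\rtimes L\to A_\varepsilon$ restricts on $B$ to the embedding used in Construction~\ref{con:A}.
\end{proof}

\begin{proposition}\label{prop:distinct}
The involution $s$ is a square in $A_0$ but not in $A_1$. The amalgams $\cA_0$ and $\cA_1$ are not isomorphic.
\end{proposition}

\begin{proof}
Let $\tau\in P$ be the transvection that $s$ induces on $E=Z\times W_1$. Then $s=\tau e_1^\varepsilon$ in $A_\varepsilon=E\rtimes P$. The element $\tau$ lies in the subgroup $L_3(2)$ of $P$ that stabilises the hyperplane $\la e_2\ra W_1$. Every involution of $L_3(2)$ is a square, so $s$ is a square in $A_0$.

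Suppose that $\tau e_1=(gv)^2$ with $g\in P$ and $v\in E$. Then $g^2=\tau$ and $v^gv=e_1$. So the endomorphism $n=g+1$ of $E$ satisfies $e_1\in\im n\cap\ker n$. Now $n$ is nilpotent and $n^2=\tau+1$ has rank one, so the Jordan blocks of $n$ have sizes $3$ and $1$. Hence $\im n\cap\ker n=\im n^2\leqslant W_1$, a contradiction. Thus $s$ is not a square in $A_1$.

An isomorphism $\varphi\colon\cA_0\to\cA_1$ would restrict to an automorphism of $U$ that preserves $B$, and hence preserves $\core_U(B)=FS$. Let $Y=\mathrm O_3(S\times T)$, a Sylow $3$-subgroup of $U$. As $U=\N_U(Y)F$, we have $Y^\varphi=Y^f$ for some $f\in F$. Also $S=\N_{FS}(Y)$, because $\C_F(Y)=1$. Therefore $S^\varphi=S^f$, and $s^\varphi$ is conjugate to $s$ in $B$. But $s^\varphi$ is a square in $A_1$ and $s$ is not.
\end{proof}

\begin{proposition}\label{prop:exist}
Each $\cA_\varepsilon$ is faithful, and arises from an action that satisfies the hypotheses of Theorem~\ref{thm:main}.
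\end{proposition}

\begin{proof}
Write $A=A_\varepsilon$. The amalgamated product $G=A*_BU$ acts on a tree $\Delta$, transitively on the edges, and there is an edge $\{x,w\}$ with $G(x)=A$ and $G(w)=U$. By (C2), $A$ acts on $\Delta(x)$ as on the seven nonzero vectors of $\overline E=E/\la e_1\ra$, and $U$ acts on $\Delta(w)$ as on $Z^\#$. So the local actions are $L_3(2)$ and $S_3$. Moreover $G_1(x)$ is the kernel of $A$ on $\overline E$, whence $G_1(x)/E\cong C_2^3$, and $G_1(w)=\C_A(Z)$. Now \eqref{cores} gives in turn
$$G_2(x)=\C_A(E)=E,\qquad G_3(w)=\core_U(E)=Z,\qquad G_4(x)=\core_A(Z)=\la e_1\ra.$$

As $A$ is irreducible on $\overline E$, the group $G_3(x)$ is $\la e_1\ra$ or $E$. Let $y$ be the image of $x$ under $(1\,2)\in T$, a vertex at distance two from $x$. If $G_3(x)=E$, then $W_2\leqslant G_3(y)\leqslant G_1(x)$. This gives $[W_1,W_2]\leqslant\la e_1\ra$, contrary to \eqref{rel}. So $G_3(x)=\la e_1\ra$, and
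$$G_5(x)\leqslant G_3(x)\cap G_3(y)=\la e_1\ra\cap\la e_2\ra=1.$$
Thus $G$ acts faithfully on $\Delta$ and \eqref{factors} holds. By Section~\ref{sec:kernels}, $\cA_\varepsilon$ is faithful.
\end{proof}

Lemma~\ref{lem:local} and Propositions~\ref{prop:groups} and \ref{prop:atmost}--\ref{prop:exist} together prove Theorem~\ref{thm:main}. Part (4) can also be read as a statement about abstract amalgams, as in \cite[Theorem 4.7]{GIMP}. We finish by proving that version.

\begin{proposition}\label{prop:type}
Let $\{A,U\}$ be a faithful amalgam with $A$ and $U$ as in parts {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:main}, and with $|A\cap U|=2^{10}\cdot3$. Then $\{A,U\}$ is isomorphic to $\cA_0$ or $\cA_1$.
\end{proposition}

\begin{proof}
In the group of Construction~\ref{con:U} we have $\C_U(F)=E\cap N=Z$ by Lemma~\ref{lem:sub}. Also $\mathrm O^2(B)=FX$, because $W_i=[W_i,X]$. Hence
\begin{equation}\label{char}
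Z=\mathrm Z(\mathrm O^2(B)).
\end{equation}

Put $B'=A\cap U$. The subgroups of index $7$ in $A$ form two conjugacy classes, which are interchanged by a graph automorphism of $L_5(2)$ fixing the central transvection $e$ of $A$. So we may identify $A$ with $A_0$ in such a way that $B'$ corresponds to $B$. Let $E'$ and $Z'$ be the subgroups of $A$ that correspond to $E$ and $Z$. Then $B'=\N_A(Z')$, and $Z'=\mathrm Z(\mathrm O^2(B'))$ by \eqref{char}.

Now identify $U$ with the group of Construction~\ref{con:U}. As $B'$ has index $3$ in $U$, it contains $F$. So $e\in\C_U(F)=Z$ and $B'=\C_U(e)$. This is a conjugate of $B$, so \eqref{char} gives $Z'=Z$. Thus (C1) and (C2) hold for $e\in Z'\leqslant E'$, and (C3) holds by faithfulness. Apply Proposition~\ref{prop:atmost}.
\end{proof}

\section{Completions}

The following remark relies on \cite{GIMP} and is not part of the proof. In $\cA_0$ we have $P\cap B=H_0=K\cap B$. So the actions of $A_0$ on the cosets of $P$, and of $U$ on the cosets of $K$, both restrict to the action of $B$ on the $16$ cosets of $H_0$. Hence $A_0*_BU$ has a subgroup of index $16$. By \cite[Section 5]{GIMP}, one of the two amalgams has $A_{16}$ as a completion. The other has completions $M_{24}$ and $He$, and a machine computation reported there shows that its universal completion has no subgroup of index $16$. Therefore $\cA_0$ is the amalgam of the alternating group $A_{16}$, and $\cA_1$ is the amalgam of $M_{24}$ and $He$.

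\begin{thebibliography}{99}

\bibitem{DM} D.~\v Z. Djokovi\'c and G.~L. Miller, Regular groups of automorphisms of cubic graphs, \emph{J. Combin. Theory Ser. B} \textbf{29} (1980), 195--230.

\bibitem{Gasch} W. Gasch\"utz, Zur Erweiterungstheorie der endlichen Gruppen, \emph{J. Reine Angew. Math.} \textbf{190} (1952), 93--107.

\bibitem{GIMP} M. Giudici, A.~A. Ivanov, L. Morgan and C.~E. Praeger, A characterisation of weakly locally projective amalgams related to $A_{16}$ and the sporadic simple groups $M_{24}$ and $He$, arXiv:1405.3416.

\bibitem{Gold} D.~M. Goldschmidt, Automorphisms of trivalent graphs, \emph{Ann. of Math.} (2) \textbf{111} (1980), 377--406.

\bibitem{Hupp} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Iv18} A.~A. Ivanov, \emph{The Mathieu Groups}, Cambridge University Press, Cambridge, 2018.

\bibitem{Iv23} A.~A. Ivanov, Locally projective graphs of symplectic type, \emph{Innov. Incidence Geom.} \textbf{20} (2023), 303--315.

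\bibitem{IS04} A.~A. Ivanov and S.~V. Shpectorov, Amalgams determined by locally projective actions, \emph{Nagoya Math. J.} \textbf{176} (2004), 19--98.

\bibitem{IS05} A.~A. Ivanov and S.~V. Shpectorov, Tri-extraspecial groups, \emph{J. Group Theory} \textbf{8} (2005), no.~4.

\bibitem{RS} K. Roberts and S. Shpectorov, A class of $2$-groups admitting an action of the symmetric group of degree $3$, arXiv:1301.0292.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, Berlin, 1980.

\bibitem{Trof} V.~I. Trofimov, Stabilizers of the vertices of graphs with projective suborbits, \emph{Soviet Math. Dokl.} \textbf{42} (1991), 825--828.

\end{thebibliography}

\end{document}
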